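\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\ge}{\geqslant}
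\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimaff}{dim_{aff}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title[Box-like self-affine sets with rotations: a short proof]{A short proof of the dimension
formula for planar box-like self-affine sets with rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A80; Secondary 37C45, 94A17}
\keywords{Self-affine set, Hausdorff dimension, equilibrium state, exact overlaps, entropy}

\begin{abstract}
K\"aenm\"aki, Prokaj, Simon, and Troscheit recently computed the Hausdorff dimension of proximal
planar self-affine sets generated by diagonal and anti-diagonal maps. They assume that the projected
maps have no exact overlaps, together with one of three further conditions. Their proof relies on the
solution of the exact overlaps conjecture, on theorems of Rapaport and Jordan--Rapaport, and on the
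Ledrappier--Young formula. We give a short direct proof in which two elementary entropy inequalities
take the place of these results. The proof needs none of the three conditions, and it shows that the
equilibrium state always has full dimension. It also gives the pointwise dimensions of the coordinate
projections of the equilibrium state without exponential separation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A tuple $(\fii_1,\ldots,\fii_N)$ of invertible affine contractions of the plane determines a
\emph{self-affine set}, the non-empty compact set $X=\bigcup_i\fii_i(X)$. Falconer
\cite[Theorem~5.4]{Falconer} proved that
\begin{equation} \label{eq:falconer}
  \dimh(X)\le\min\{2,\dimaff(X)\},
\end{equation}
where $\dimaff$ is the affinity dimension, and equality is expected unless an algebraic coincidence
prevents it. For proximal systems with suitable separation, equality is due to
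B\'ar\'any--Hochman--Rapaport \cite{BHR} and Hochman--Rapaport \cite{HR} when the linear parts are
strongly irreducible, and to Rapaport \cite{Rapaport23} when they are diagonal.

Between these two classes lie the systems in which some linear parts preserve the coordinate axes and
the others exchange them. K\"aenm\"aki--Prokaj--Simon--Troscheit \cite{KPST} recently treated this
case by reducing it to several deep theorems on overlapping systems. Here we prove their results
directly, and under weaker hypotheses.

\subsection{Setting and previous results} \label{sec:setting}

Let $1\le\ell<N$, let $\Psi=(g_1,\ldots,g_{2N})$ be invertible affine contractions of $\R$, and put
\begin{equation*}
  \fii_i(x,y)=
  \begin{cases}
    (g_i(x),g_{i+N}(y)), &\text{if } 1\le i\le\ell,\\
    (g_i(y),g_{i+N}(x)), &\text{if } \ell<i\le N.
  \end{cases}
\end{equation*}
In the terminology of \cite{KPST}, $X$ is a \emph{box-like self-affine set with rotations} and $\Psi$
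is its \emph{projective system}. We write $A_i$ for the linear part of $\fii_i$, and use words as
subscripts for compositions. The set $X$ is \emph{proximal} if some $A_\iii$ has real eigenvalues of
different absolute values. Such a matrix is diagonal, since anti-diagonal matrices have trace zero.

The system $\Psi$ has \emph{no exact overlaps} if $g_\iii\ne g_\jjj$ whenever $\iii\ne\jjj$. The
\emph{projective exponential separation condition} asks for $c>0$ and infinitely many $n$ such that
$|g_\iii(0)-g_\jjj(0)|\ge c^n$ for all distinct words of length $n$ with $g_\iii'=g_\jjj'$. The
\emph{strong open set condition} asks for an open set $U$ meeting $X$ whose images $\fii_i(U)$ are
disjoint subsets of $U$.

Let $\alpha_1(A)\ge\alpha_2(A)$ be the singular values of $A$, and put
$\fii^s(A)=\alpha_1(A)^{t_1}\alpha_2(A)^{t_2}$, where
\begin{equation*}
  (t_1,t_2)=
  \begin{cases}
    (s,0), &\text{if } 0\le s\le1,\\
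    (1,s-1), &\text{if } 1\le s\le2,\\
    (s/2,s/2), &\text{if } s\ge2.
  \end{cases}
\end{equation*}
The \emph{affinity dimension} is the zero of the strictly decreasing function
$s\mapsto\lim_n\frac1n\log\sum_{|\iii|=n}\fii^s(A_\iii)$. From now on, $s=\dimaff(X)>0$. A
shift-invariant probability measure $\mu$ on $\{1,\ldots,N\}^\N$ has entropy $h(\mu)$ and Lyapunov
exponents $\lambda_k(\mu)=\lim_n\frac1n\int\log\alpha_k(A_{\iii|_n})\dd\mu(\iii)<0$. It is an
\emph{$s$-equilibrium state} if
\begin{equation} \label{eq:equilibrium}
  h(\mu)+t_1\lambda_1(\mu)+t_2\lambda_2(\mu)=0.
\end{equation}
If $X$ is proximal, then the $A_i$ have no common invariant line, and the $s$-equilibrium state is
unique. This follows from Feng--K\"aenm\"aki \cite[Proposition~1.2]{FengKaenmaki} for $s<2$, and it is
classical for $s\ge2$, where $\fii^s$ is multiplicative. Finally,
$\pi(\iii)=\lim_n\fii_{\iii|_n}(0)$ is the canonical projection.

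These sets were introduced by Fraser \cite{Fraser}, who studied their packing dimension. Their
Hausdorff dimension was investigated by Morris--Shmerkin \cite[\S7]{MorrisShmerkin}, and their
equilibrium states by Fraser--Jordan--Jurga \cite{FJJ}. The theorem we reprove is the following.

\begin{theorem}[K\"aenm\"aki--Prokaj--Simon--Troscheit {\cite[\S1.2]{KPST}}] \label{thm:kpst}
  Let $X$ be a proximal box-like self-affine set with rotations, and let $\mu$ be its $s$-equilibrium
  state. Assume that $\Psi$ has no exact overlaps, and assume one of the following:
  \begin{enumerate}
    \item\label{it:threshold} $s\le2-\lambda_1(\mu)/\lambda_2(\mu)$,
    \item\label{it:sosc} the strong open set condition,
    \item\label{it:pesc} the projective exponential separation condition.
  \end{enumerate}
  Then $\dimh(X)=\min\{2,s\}$. If \eqref{it:pesc} is accompanied by \eqref{it:threshold} or
  \eqref{it:sosc}, then $\pi_*\mu$ is exact-dimensional and $\dim(\pi_*\mu)=s\le2$.
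\end{theorem}

Under \eqref{it:pesc}, the same paper shows that the coordinate projections of $\pi_*\mu$ are
\emph{double-dimensional} if $s<2-\lambda_1(\mu)/\lambda_2(\mu)$, and exact-dimensional of dimension
one otherwise. Double-dimensional means that the pointwise dimension exists almost everywhere and has
precisely two essential values.

\subsection{Main results} \label{sec:main}

Our first theorem removes exponential separation from the result on projections. In particular, the
question posed in \cite[\S1.5]{KPST}, whether the two values can coincide below the threshold, has a
negative answer.

\begin{maintheorem} \label{thm:A}
  Let $X$ be a proximal box-like self-affine set with rotations, and let $\mu$ be its $s$-equilibrium
  state. If $\Psi$ has no exact overlaps, then each coordinate projection of $\pi_*\mu$ is the sum of
  two non-zero exact-dimensional measures, of dimensions
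  \begin{equation*}
    \min\biggl\{1,\frac{h(\mu)}{|\lambda_1(\mu)|}\biggr\}
    \quad\text{and}\quad
    \min\biggl\{1,\frac{h(\mu)}{|\lambda_2(\mu)|}\biggr\}.
  \end{equation*}
  It is double-dimensional if $s<2-\lambda_1(\mu)/\lambda_2(\mu)$, and exact-dimensional of dimension
  one otherwise.
\end{maintheorem}

The second theorem is the dimension formula.

\begin{maintheorem} \label{thm:B}
  Let $X$ be a proximal box-like self-affine set with rotations, and let $\mu$ be its $s$-equilibrium
  state. If $\Psi$ has no exact overlaps, then $\pi_*\mu$ is exact-dimensional and
  \begin{equation*}
    \dim(\pi_*\mu)=\dimh(X)=\min\{2,\dimaff(X)\}.
  \end{equation*}
\end{maintheorem}

Theorem~\ref{thm:B} contains Theorem~\ref{thm:kpst}, because each of \eqref{it:threshold} and
\eqref{it:sosc} implies $s\le2$. For \eqref{it:threshold} this is clear. For \eqref{it:sosc},
intersect $U$ with a large open ball that every $\fii_i$ maps into itself, and compare areas to get
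$\sum_i|\det A_i|\le1$. We use the absence of exact overlaps only for words of equal length. In this
form it follows from \eqref{it:pesc}, since a coincidence at one length persists at all greater
lengths. Hence the result of \cite{KPST} on projections is covered as well.

\subsection{Relation to earlier proofs} \label{sec:relation}

The proof in \cite{KPST} constructs homogeneous diagonal subsystems. In cases \eqref{it:threshold} and
\eqref{it:sosc} it applies to them the exact overlaps conjecture on the line, proved by Kittle--Kogler
\cite{KK} and OpenAI \cite{OpenAI}, and D.-J.~Feng's Ledrappier--Young formula \cite{Feng}. In case
\eqref{it:pesc} it applies \cite{Rapaport23}. The statements about $\pi_*\mu$ require an analysis of
conditional measures and the theorem of Jordan--Rapaport \cite{JR}, which rests on Shmerkin's work on
$L^q$ dimensions \cite{Shmerkin}.

Rapaport \cite{Rapaport26} has since extended the argument of \cite{OpenAI} to diagonal self-affine
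sets and to homogeneous diagonal self-affine measures. Together with the closing remark of \cite{KPST},
his theorem gives the formula for $\dimh(X)$ in Theorem~\ref{thm:B}, so that formula is not new. His
proof uses the Ledrappier--Young formula and the entropy increase results of Rapaport--Ren \cite{RR},
and his theorem does not apply to $\mu$. As far as we know, our statements about $\pi_*\mu$ are new in
this generality.

We use none of the results just listed. Apart from textbook facts, we need only the bound
\eqref{eq:falconer}, the uniqueness of $\mu$, and the existence of the dimension of a projected ergodic
measure (Theorem~\ref{thm:fenghu}). All three hold regardless of overlaps.

We do borrow ideas. From \cite{KK,OpenAI} we take the central one: adding many independent copies of a
block of digits shows that entropy hidden at very small scales produces close pairs of points, and
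such pairs increase entropy. Lemma~\ref{lem:pairs} is a version of \cite[Lemma~3.2]{OpenAI},
\cite[Theorem~1.3]{KK}, and \cite[Theorem~3.4]{Rapaport26}. This is the main technical step of those
papers, where it is proved with random nested partitions, Poisson cuts, and adapted partitions,
respectively. Our proof is a telescoping sum and the Cauchy--Schwarz inequality. It shares with
\cite{OpenAI} the observation that two summands must move together, and with \cite{KK} the use of
$\log(1+z)\le\sqrt z$.

The entropy gain from a pair in Lemma~\ref{lem:gain} follows Varj\'u \cite{Varju} and \cite{OpenAI},
and we measure entropy by Gaussian smoothing as Breuillard--Varj\'u \cite{BV} do. Non-conformal scales
and the passage from the line to the plane come from \cite{Rapaport23}. Conditioning on types is due to
Galicer--Saglietti--Shmerkin--Yavicoli \cite{GSSY}, and was applied to diagonal systems by Z.~Feng
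\cite{ZFeng}. The lift of $\mu$ to a Markov chain is from \cite{FJJ}, and the distinctness of its
Lyapunov exponents is from \cite{MorrisShmerkin}; we include the short proofs.

\subsection{Strategy of the proofs} \label{sec:strategy}

After keeping track of orientation, $\pi_*\mu$ is described by diagonal maps driven by a Markov chain.
Conditioning on a small amount of information turns the coded point into a sum $\sum_{i\ge0}B_i\xi_i$
of independent digits. Zooming in on this sum amounts to extending it into the past, which gives
$W_j=\sum_{i\ge-j}B_i\xi_i$. Let $\Gamma$ be the group of translations under which the smoothed law of
$W_j$ becomes invariant as $j\to\infty$. This is an analogue of Schmidt's group of essential values of
a cocycle \cite{Schmidt}. It replaces the case distinctions of \cite{KPST} by one dichotomy.

If $\Gamma$ is trivial, then every close pair contributed by the distant past increases a bounded
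quantity. Such pairs are therefore scarce, and by Lemma~\ref{lem:pairs} no entropy is hidden. If
$\Gamma$ is not trivial, then invariance under the linear parts forces it to contain a coordinate axis,
and the entropy along that axis is maximal. In both cases we get the expected dimension.

\subsection{Organisation of the paper}

The two entropy inequalities are proved in \S\ref{sec:preliminaries}. In \S\ref{sec:thermodynamic} we
write $\mu$ as a factor of a Markov chain and condition on types. The dichotomy and the proofs of
Theorems~\ref{thm:A} and~\ref{thm:B} occupy \S\ref{sec:hausdorff}.

\section{Preliminaries} \label{sec:preliminaries}

Throughout, $d\in\{1,2\}$. For vectors, $|\cdot|$ is the maximum norm, $\|\cdot\|$ is the Euclidean
norm, and $\lfloor\cdot\rfloor$ is taken in each coordinate. The $k$th coordinate of a vector $z$ is
$z^{(k)}$, and the $k$th entry of a diagonal matrix $D$ is $D^{(k)}$. We write $|D|\le|D'|$ if
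$|D^{(k)}|\le|D'^{(k)}|$ for all $k$. Shannon entropy, differential entropy, and mutual information are
denoted by $H$, $\hh$, and $I$; see \cite{CT} for their basic properties. Logarithms are natural.

\subsection{Diagonal Markov systems} \label{sec:markov}

Take a finite directed multigraph with an edge from every vertex to every vertex, loops included. A
\emph{diagonal Markov system} on $\R^d$ assigns to each edge $e$ a transition probability $p_e>0$ and
an affine contraction $f_e$ of $\R^d$ with invertible diagonal linear part. Let $(e_n)_{n\in\Z}$ be the
stationary random path with these transition probabilities. It is mixing. We put
\begin{equation*}
  h=-\E\log p_{e_0},\qquad \chi_k=-\E\log|(f_{e_0}')^{(k)}|,\qquad
  Z=\lim_{n\to\infty}f_{e_0}\circ\cdots\circ f_{e_n}(0),
\end{equation*}
and let $\nu$ be the law of $Z$. The system is \emph{free} if the compositions along distinct paths of
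equal length act differently on each coordinate. Thus each coordinate of a free system on $\R^2$ is a
free system on $\R$.

When $d=2$, we write $f_e'=\diag(a_e,b_e)$ and call the system \emph{non-conformal} if the sequence of
random variables
\begin{equation*}
  S_n=\sum_{i=0}^{n-1}\log|a_{e_i}/b_{e_i}|
\end{equation*}
is not tight. By the ergodic theorem, this is the case if $\chi_1\ne\chi_2$.

\begin{theorem}[Feng--Hu {\cite[Theorems~2.8 and~2.11]{FengHu}}] \label{thm:fenghu}
  For finitely many affine contractions of $\R^d$ with invertible diagonal linear parts, the canonical
  projection of any ergodic shift-invariant measure is exact-dimensional.
\end{theorem}

Here exact-dimensional means that the pointwise dimension exists and is constant almost everywhere. In
particular, $\dim(\nu)$ exists. As for any compactly supported exact-dimensional measure \cite{FLR},
\begin{equation} \label{eq:entropy_dimension}
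  \dim(\nu)=\lim_{r\downarrow0}\frac{H(\lfloor Z/r\rfloor)}{\log(1/r)}.
\end{equation}

\subsection{Entropy at a scale} \label{sec:entropy}

Let $G$ be a standard Gaussian vector in $\R^d$, independent of everything else. For a bounded random
vector $W$ and invertible diagonal matrices $D$ and $D'$, define
\begin{equation*}
  H(W;D)=I(W;W+DG)=\hh(W+DG)-\hh(DG)
\end{equation*}
and $H(W;D\,|\,D')=H(W;D)-H(W;D')$. The quantity $H(W;D)=H(D^{-1}W;\Id)$ is unchanged by translating
$W$, and it does not decrease when an independent vector is added to $W$.

\begin{lemma} \label{lem:entropy}
  If $|D|\le|D'|$ and $V$ is an independent centred Gaussian vector with covariance $D'^2-D^2$, then
  \begin{equation} \label{eq:window}
    0\le H(W;D\,|\,D')=\log|\det D'/\det D|-I(V;W+DG+V).
  \end{equation}
  This quantity is concave in the law of $W$, and it does not decrease when an independent vector is
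  added to $W$. Moreover, for arbitrary $D$ and $D'$,
  \begin{equation} \label{eq:compare}
    |H(W;D\,|\,D')|\le\sum_k\bigl|\log|D'^{(k)}/D^{(k)}|\bigr|
    \quad\text{and}\quad
    H(W;D)=H(\lfloor D^{-1}W\rfloor)+O(1),
  \end{equation}
  with an absolute implied constant.
\end{lemma}

\begin{proof}
  Since $DG+V$ has the law of $D'G$, the inequality in \eqref{eq:window} is data processing, and the
  mutual information there equals $\hh(W+D'G)-\hh(W+DG)$. Mutual information is convex in the channel
  and does not increase when noise is added, which gives the next two claims. Applying
  \eqref{eq:window} to one entry at a time gives the first part of \eqref{eq:compare}. For the second
  part, take $D=\Id$ and $Q=\lfloor W\rfloor$. Then
  \begin{equation*}
    H(W;\Id)=H(Q)-H(Q\,|\,W+G)+I(W;W+G\,|\,Q).
  \end{equation*}
  The last term is bounded because $W-Q\in[0,1)^d$. The middle entropy is at most that of
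  $Q-\lfloor W+G\rfloor$, an integer vector with bounded first moment.
\end{proof}

For $u\in\R^d$, let $\Delta(W,u)$ be the $L^1$ distance between the densities of $W+G+u$ and $W+G$, and
let $\KL(W,u)$ be the relative entropy of the first with respect to the second.

\begin{lemma} \label{lem:delta}
  The function $\Delta(W,\cdot)$ is even and subadditive, and it does not increase when an independent
  vector is added to $W$. If $|D|\le\Id$, then $\Delta(DW,Du)\le\Delta(W,u)$. Furthermore,
  \begin{equation} \label{eq:kl}
    \tfrac12\Delta(W,u)^2\le\KL(W,u)\le
    \min\bigl\{\tfrac12\|u\|^2,\;e^{\|u\|^2/2}\Delta(W,u)^{1/2}\bigr\}.
  \end{equation}
\end{lemma}

\begin{proof}
  The $L^1$ distance between densities is preserved by invertible affine maps and is not increased by
  convolution. As $DW+G$ has the law of $D(W+G)$ plus an independent Gaussian vector, this proves
  everything except \eqref{eq:kl}. The lower bound in \eqref{eq:kl} is Pinsker's inequality. The ratio
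  of the two densities, evaluated at $W+G$, is
  $\zeta=\E(e^{\langle u,G\rangle-\|u\|^2/2}\,|\,W+G)$. By Jensen's inequality,
  $\KL(W,u)=\E\zeta\log\zeta\le\|u\|^2/2$ and $\E\zeta^2\le e^{\|u\|^2}$. Since $\log(1+z)\le\sqrt z$
  for $z\ge0$, we also have
  $\E\zeta\log\zeta\le\E\zeta|\zeta-1|^{1/2}\le(\E\zeta^2)^{1/2}\Delta(W,u)^{1/2}$.
\end{proof}

\subsection{Pair mass} \label{sec:pair_mass}

For a finitely supported random vector $Y$ and $R\ge1$, define the \emph{pair mass}
\begin{equation*}
  m_R(Y)=\max\PP(1\le|Y-\widetilde Y|\le R),
\end{equation*}
where the maximum is over all couplings of $Y$ with a vector $\widetilde Y$ of the same law. The first
of our two inequalities says that pairs increase the entropy of a law which is not almost invariant
under translations.

\begin{lemma} \label{lem:gain}
  Let $0<\delta\le1$ and $r=2R/\delta$. If $\Delta(W,u)\ge\delta$ whenever $1\le|u|\le R$, and $Y$ is
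  independent of $W$, then
  \begin{equation*}
    H(W+Y;\Id\,|\,r\Id)\ge H(W;\Id\,|\,r\Id)+\frac{\delta^2}{16}\,m_R(Y).
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $\beta\in\{0,1\}$ be an independent fair bit. Replacing $W$ by $W+\beta u$ increases
  $H(W;\Id\,|\,r\Id)$ by the non-negative amount
  \begin{equation*}
    I(\beta;W+\beta u+G)-I(\beta;W+\beta u+rG).
  \end{equation*}
  If $1\le|u|\le R$, then the first term is at least $\delta^2/8$ by Pinsker's inequality, and the
  second is at most $I(\beta;\beta u+rG)\le\|u\|^2/(8r^2)\le\delta^2/16$. The law of $W+Y$ is the
  average of the laws of $W+y+\beta(\tilde y-y)$, with $(y,\tilde y)$ distributed according to an
  optimal coupling. Concavity finishes the proof.
\end{proof}

The second inequality finds pairs. It involves no lower bound on the distances between atoms, which is
why exponential separation will not be needed.

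\begin{lemma} \label{lem:pairs}
  For every integer $k\ge2$ and every $\Lambda>1$, there are $R,C\ge1$ with the following property. Let
  $D_0,D_1,\ldots$ be invertible diagonal matrices such that $|D_{j-1}|\le|D_j|\le\Lambda|D_{j-1}|$ and
  $D_j^{-1}\to0$. Let $Y$ be a finitely supported random vector in $\R^d$, and let $U$ be the sum of
  $k$ independent copies of $Y$. Then
  \begin{equation*}
    kH(Y)-kH(\lfloor D_0Y\rfloor)-H(U)\le C\sum_{j\ge1}m_R(D_jY).
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $\cV$ be the finite set of all $v=(v_1,\ldots,v_k)\in(\Z^d)^k$ with
  \begin{equation*}
    2k\le|v|\le2k\Lambda+1\quad\text{and}\quad|v_1+\cdots+v_k|\le k,
  \end{equation*}
  and put $R=2k\Lambda+2$ and $C=2\#\cV$. By the triangle inequality, every $v\in\cV$ has at least
  \emph{two} components with $|v_i|\ge2$.

  Let $\theta$ be the conditional law on $(\R^d)^k$ of the $k$ copies, given their sum $U$. Letting
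  $D_j$ act on each copy, define
  \begin{equation*}
    \psi_j(x)=\theta\{y:|D_j(y-x)|\le2k\}
    \quad\text{and}\quad
    \theta_j(q)=\theta\{y:\lfloor D_jy\rfloor=q\}.
  \end{equation*}
  Let $x$ be an atom of $\theta$. Then $\psi_j(x)$ decreases to $\theta\{x\}$. An atom $y$ counted in
  $\psi_{j-1}(x)$ but not in $\psi_j(x)$ satisfies $2k<|D_j(y-x)|\le2k\Lambda$, and its components have
  the same sum as those of $x$. Hence $\lfloor D_jy\rfloor-\lfloor D_jx\rfloor\in\cV$. With
  $q=\lfloor D_jx\rfloor$, we thus have
  \begin{equation*}
    \psi_j(x)\ge\theta_j(q)
    \quad\text{and}\quad
    \psi_{j-1}(x)-\psi_j(x)\le\sum_{v\in\cV}\theta_j(q+v).
  \end{equation*}
  Using $\log(1+z)\le\sqrt z$ and the subadditivity of the square root, we get
  \begin{equation} \label{eq:telescope}
    \begin{split}
      H(\theta)&=-\int\log\psi_0\dd\theta+\sum_{j\ge1}\int\log\frac{\psi_{j-1}}{\psi_j}\dd\theta\\
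      &\le H(\theta_0)+\sum_{j\ge1}\sum_{v\in\cV}\sum_q\sqrt{\theta_j(q)\theta_j(q+v)}.
    \end{split}
  \end{equation}

  Now average over $U$. We have $\E H(\theta)=kH(Y)-H(U)$ and
  $\E H(\theta_0)\le kH(\lfloor D_0Y\rfloor)$. The average of $\theta_j$ is the $k$-fold product of the
  law $\rho_j$ of $\lfloor D_jY\rfloor$, so the Cauchy--Schwarz inequality gives
  \begin{equation} \label{eq:product}
    \E\sum_q\sqrt{\theta_j(q)\theta_j(q+v)}\le\prod_{i=1}^k\omega_j(v_i),
    \quad\text{where}\quad
    \omega_j(w)=\sum_{z\in\Z^d}\sqrt{\rho_j(z)\rho_j(z+w)}\le1.
  \end{equation}
  If $2\le|w|\le R-1$, then
  \begin{equation*}
    \omega_j(w)^2\le2\sum_z\min\{\rho_j(z),\rho_j(z+w)\}\le2m_R(D_jY).
  \end{equation*}
  The first inequality is Cauchy--Schwarz, applied after writing each product as a minimum times a
  maximum. For the second, couple mass $\min\{\rho_j(z),\rho_j(z+w)\}$ of the first copy of $D_jY$ in
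  the unit cell at $z$ with the same mass of the second copy in the cell at $z+w$, and couple the
  remaining mass arbitrarily. This bound applies to two of the factors in \eqref{eq:product}, so the
  product is at most $2m_R(D_jY)$. Substituting into \eqref{eq:telescope} proves the lemma.
\end{proof}

\section{Thermodynamic formalism} \label{sec:thermodynamic}

\subsection{Equilibrium state} \label{sec:equilibrium}

Let $J(x,y)=(y,x)$, and put $\eps_i=0$ for $i\le\ell$ and $\eps_i=1$ for $i>\ell$. Consider the graph
with vertex set $\Z/2\Z$ which has, for each symbol $i$ and vertex $o$, an edge $e=(i,o)$ from $o$ to
$o+\eps_i$. The maps $f_{(i,o)}=J^o\circ\fii_i\circ J^{o+\eps_i}$ are diagonal:
\begin{equation} \label{eq:edge_maps}
  f_{(i,0)}(x,y)=(g_i(x),g_{i+N}(y)),\qquad f_{(i,1)}(x,y)=(g_{i+N}(x),g_i(y)).
\end{equation}
The \emph{flip} $e=(i,o)\mapsto\bar e=(i,o+1)$ exchanges $a_e$ and $b_e$. A word
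$\iii=i_0\cdots i_{n-1}$ lifts to exactly two paths, which are flips of each other. If a lift has edges
$e_m=(i_m,o_m)$ and ends at $o_n$, then
\begin{equation} \label{eq:lift}
  f_{e_0}\circ\cdots\circ f_{e_{n-1}}=J^{o_0}\circ\fii_\iii\circ J^{o_n}.
\end{equation}
In particular, the singular values of $A_\iii$ are $\prod_m|a_{e_m}|$ and $\prod_m|b_{e_m}|$ in some
order.

\begin{proposition} \label{prop:chain}
  Under the hypotheses of Theorem~\ref{thm:B}, there are transition probabilities for which the maps
  \eqref{eq:edge_maps} form a free non-conformal diagonal Markov system whose symbol sequence
  $(i_n)_{n\ge0}$ has law $\mu$. Moreover,
  \begin{equation*}
    \chi_k=-\lambda_k(\mu)\quad\text{and}\quad h=h(\mu)=t_1\chi_1+t_2\chi_2,
  \end{equation*}
  and $\chi_1<\chi_2$ if $s<2$.
\end{proposition}

\begin{proof}
  Freeness is immediate from \eqref{eq:edge_maps}. Give the edge $e$ the weight
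  $w_e=|a_e|^{t_1}|b_e|^{t_2}$. As $t_1\ge t_2$, the larger of the weight products along the two lifts
  of $\iii$ is $\fii^s(A_\iii)$. Since $s=\dimaff(X)$, the positive $2\times2$ matrix with entries
  $\sum_{e\colon o\to o'}w_e$ therefore has spectral radius one. Let $\phi$ be a positive right
  eigenvector, and put $p_e=w_e\phi(o')/\phi(o)$ for $e\colon o\to o'$. By stationarity, the terms
  containing $\phi$ cancel in the following expectations:
  \begin{equation} \label{eq:chain_entropy}
    h=-\E\log p_{e_0}=t_1\chi_1+t_2\chi_2,\qquad
    \E\log(p_{e_0}/p_{\bar e_0})=(t_1-t_2)(\chi_2-\chi_1).
  \end{equation}

  Fix a word $\jjj$ such that $A_\jjj=\diag(a,b)$ with $|a|\ne|b|$. If $s<2$, then $t_1>t_2$, so the two
  lifts of $\jjj$ are closed paths with different weight products. Hence the probability vectors
  $(p_{(i,0)})_i$ and $(p_{(i,1)})_i$ differ. The second expectation in \eqref{eq:chain_entropy} is an
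  average of their two relative entropies, so $\chi_1<\chi_2$. If $s\ge2$, then the weights, and hence
  the chain, are invariant under the flip, so $\chi_1=\chi_2$. In both cases, the ergodic theorem shows
  that the law of $(i_n)_{n\ge0}$ has Lyapunov exponents $-\chi_1\ge-\chi_2$. Its entropy is $h$,
  because each word has only two lifts. It thus satisfies \eqref{eq:equilibrium}, and equals $\mu$.

  It remains to show that $(S_n)$ is not tight. Let $m=|\jjj|+1$, and recall that $A_N$ is
  anti-diagonal. From either vertex, the lifts of the words $\jjj N$ and $N\jjj$ have the same endpoint
  and give values of $S_m$ which differ by $2\log|a/b|\ne0$, up to sign. For all small $t\ne0$, both
  rows of the matrix with entries $\E(e^{\mathrm{i}tS_m}\one_{\{o_m=o'\}}\,|\,o_0=o)$ therefore have
  absolute sum less than one. Taking powers gives $\E e^{\mathrm{i}tS_{nm}}\to0$ as $n\to\infty$. This
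  excludes tightness, which would make the characteristic functions uniformly close to one near $t=0$.
\end{proof}

\subsection{Conditioning on types} \label{sec:types}

Consider any free diagonal Markov system, and fix $L\ge1$. The \emph{type} of a path of length $L$
records its first and last vertex and the number of times it uses each edge. Let $T_n$ be the type of
the block $e_{nL}\cdots e_{nL+L-1}$, and write the composition along this block as
$z\mapsto M_nz+\xi_n$. Diagonal matrices commute, so $M_n$ is a function of $T_n$. The sequence
$T=(T_n)_{n\in\Z}$ is stationary and ergodic for the left shift $\sigma$. Define $B_n$ for $n\in\Z$ by
$B_0=\Id$ and $B_{n+1}=B_nM_n$. For $n\ge0$, put
\begin{equation*}
  W_n=\sum_{i\ge-n}B_i\xi_i
  \quad\text{and}\quad
  Y_n=\sum_{-n\le i<0}B_i\xi_i,
\end{equation*}
so that $W_0=Z$ and $W_n=Y_n+Z$.

\begin{lemma} \label{lem:types}
  Given $T$, the vectors $\xi_n$ are independent, and the law of $\xi_n$ depends only on $T_n$. The
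  conditional entropy $\eta=H(e_0\cdots e_{L-1}\,|\,T_0)$ satisfies
  \begin{equation} \label{eq:eta}
    H(Y_n\,|\,T)=n\eta\quad\text{and}\quad\eta\ge Lh-O(\log(L+1)).
  \end{equation}
  There is $c>0$ such that every event $E$ determined by $(T_i)_{i\le-2}$ satisfies
  \begin{equation} \label{eq:doeblin}
    \PP(E\,|\,(T_i)_{i\ge0})\ge c\,\PP(E).
  \end{equation}
\end{lemma}

\begin{proof}
  Replacing a block by another of the same type does not change the probability of a finite path. Given
  $T$, the blocks are therefore independent and uniformly distributed within their types. The
  composition along the blocks $-n,\ldots,-1$ is $z\mapsto B_{-n}^{-1}(z+Y_n)$. By freeness, $T$ and
  $Y_n$ determine these blocks, which gives the equality in \eqref{eq:eta}. The inequality holds
  because a block has entropy at least $Lh$, while the number of types is polynomial in $L$. Finally,
  \eqref{eq:doeblin} follows from the Markov property, since the block with index $-1$ joins any two
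  vertices with positive probability.
\end{proof}

\section{Hausdorff dimension} \label{sec:hausdorff}

In \S\S\ref{sec:growth}--\ref{sec:nontrivial}, we fix $L$ and a free diagonal Markov system, which is
non-conformal if $d=2$. In these sections, \emph{laws, independence, entropies, and pair masses of
random vectors are all understood conditionally on $T$}. The resulting quantities are functions of $T$,
and $\E$ averages over $T$. Since $B_i(\sigma^nT)=B_n^{-1}B_{n+i}$, we have for $j,n\ge0$ that
\begin{equation} \label{eq:zoom}
  \text{the law of $B_n^{-1}W_j$ for $T$ is the law of $W_{j+n}$ for $\sigma^nT$.}
\end{equation}
Let $\Lambda$ be the largest possible value of the operator norm of $M_0^{-1}$.

\subsection{Growth of entropy and asymptotic periods} \label{sec:growth}

By \eqref{eq:zoom}, we may define
\begin{equation*}
  F(n)=\E H(Z;B_n)=\E H(W_n;\Id).
\end{equation*}
If $d=2$, we also put $F(p,q)=\E H(Z;\diag(B_p^{(1)},B_q^{(2)}))$, and we write $F_k$ for the function
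$F$ of the $k$th coordinate system.

\begin{lemma} \label{lem:superadditive}
  The limit $\kappa=\lim_nF(n)/n$ exists and is finite. If $d=2$, then for all $n,p\ge0$,
  \begin{equation} \label{eq:superadditive}
    F(n+p,n)\ge F(n)+F_1(p)-F(0),\qquad F(n,n+p)\ge F(n)+F_2(p)-F(0).
  \end{equation}
\end{lemma}

\begin{proof}
  Let $d=2$ and $D=\diag(B_p^{(1)},B_q^{(2)})$ with $p,q\ge0$. By \eqref{eq:zoom} and
  Lemma~\ref{lem:entropy},
  \begin{equation*}
    F(n+p,n+q)-F(n)=\E H(W_n;D\,|\,\Id)\ge\E H(Z;D\,|\,\Id)=F(p,q)-F(0).
  \end{equation*}
  Data processing gives $F(p,0)\ge F_1(p)$ and $F(0,p)\ge F_2(p)$, and \eqref{eq:superadditive}
  follows. In either dimension, the same computation with $D=B_p$ shows that $F(n)-F(0)$ is
  superadditive. It is $O(n)$ by \eqref{eq:compare}, so Fekete's lemma applies.
\end{proof}

For $d=2$, we write $\kappa_k=\lim_nF_k(n)/n$. Both main theorems will follow from the next estimate.

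\begin{proposition} \label{prop:kappa}
  We have $\kappa\ge\min\{\eta,\,L\sum_{k=1}^d\chi_k\}$.
\end{proposition}

By Lemma~\ref{lem:delta}, the numbers $\Delta(W_j,u)$ decrease as $j\to\infty$. Their limit
$\Delta_T(u)$ is measurable in $T$. As a function of $u$, it is even, subadditive, and at most $\|u\|$,
and hence continuous. Therefore the set of \emph{asymptotic periods}
\begin{equation*}
  \Gamma(T)=\{u\in\R^d:\Delta_T(u)=0\}
\end{equation*}
is a closed subgroup of $\R^d$ which depends measurably on $T$. The proof of
Proposition~\ref{prop:kappa} splits according to whether this group is trivial.

\subsection{Trivial period group} \label{sec:trivial}

In this case, no entropy is lost.

\begin{lemma} \label{lem:trivial}
  If $\Gamma(T)=\{0\}$ with positive probability, then $\kappa\ge\eta$.
\end{lemma}

\begin{proof}
  Fix $k\ge2$, and let $R$ and $C$ be given by Lemma~\ref{lem:pairs}. By compactness, there is
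  $0<\delta\le1$ such that the event
  \begin{equation*}
    E=\{\Delta_T(u)\ge\delta\text{ whenever }1\le|u|\le\Lambda R\}
  \end{equation*}
  has positive probability. Define $E_j$ in the same way with $\Delta(W_j,u)$ in place of
  $\Delta_T(u)$. Then $E\subseteq E_j$, and $E_j$ is determined by $(T_i)_{i\ge-j}$. Put
  $r=2\Lambda R/\delta$. By Lemma~\ref{lem:entropy}, the numbers
  \begin{equation*}
    \gamma_j=\E H(W_j;\Id\,|\,r\Id)
  \end{equation*}
  increase to a finite limit $\gamma_\infty$.

  For $j\ge0$ and $n\ge1$, we have a decomposition into independent terms
  \begin{equation*}
    W_{j+n+1}=W_j+B_{-j-1}\xi_{-j-1}+B_{-j-1}Y,
  \end{equation*}
  where $Y$ has the law of $Y_n$ for $\sigma^{-j-1}T$. We discard the middle term, and apply
  Lemma~\ref{lem:gain} on $E_j$ and Lemma~\ref{lem:entropy} off $E_j$. Since
  $|B_{-j}|\le|B_{-j-1}|\le\Lambda|B_{-j}|$, this gives
  \begin{equation*}
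    \gamma_{j+n+1}-\gamma_j
    \ge\frac{\delta^2}{16}\E\bigl(\one_{E_j}m_{\Lambda R}(B_{-j-1}Y)\bigr)
    \ge\frac{\delta^2}{16}\E\bigl(\one_{E_j}m_R(B_{-j}Y)\bigr).
  \end{equation*}
  The law of $Y$ is determined by $(T_i)_{i\le-j-2}$, whereas $E_j$ and $B_{-j}$ are determined by
  $(T_i)_{i\ge-j}$. Let $T'$ be an independent copy of $T$, and let $Y'$ have the law of $Y_n$ for
  $T'$. Using first \eqref{eq:doeblin} and then $E\subseteq E_j$, we obtain
  \begin{equation} \label{eq:decoupled}
    \gamma_{j+n+1}-\gamma_j\ge\frac{c\delta^2}{16}\E\bigl(\one_E\,m_R(B_{-j}Y')\bigr),
  \end{equation}
  where $\E$ now averages over both $T$ and $T'$. Note that $E$ and $Y'$ do not depend on $j$.

  Fix $j_0\ge0$. For each $T$ and $T'$, we apply Lemma~\ref{lem:pairs} to $Y'$ and the matrices
  $B_{-j_0},B_{-j_0-1},\ldots$ given by $T$. Each digit takes at most $K$ values, where $K$ is the
  number of paths of length $L$. The sum $U$ of $k$ copies of $Y'$ is determined by how many copies
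  take each value in each of the $n$ positions, so $H(U)\le nK\log(k+1)$. Together with
  \eqref{eq:compare}, this yields
  \begin{equation*}
    C\sum_{j>j_0}m_R(B_{-j}Y')\ge kH(Y')-kH(Y';\Id)-nK\log(k+1)-O(1),
  \end{equation*}
  where $O(1)$ is a constant independent of $n$, $T$, and $T'$. The right-hand side depends only on
  $T'$. We have $\E H(Y')=n\eta$ by \eqref{eq:eta}, and $\E H(Y';\Id)\le\E H(W_n;\Id)=F(n)$. Summing
  \eqref{eq:decoupled} over $j>j_0$ and telescoping on the left, we conclude that
  \begin{equation*}
    (n+1)(\gamma_\infty-\gamma_{j_0})
    \ge\frac{c\delta^2\PP(E)}{16C}\bigl(kn\eta-kF(n)-nK\log(k+1)-O(1)\bigr).
  \end{equation*}
  Divide by $n$, let $n\to\infty$, and then let $j_0\to\infty$. The result is
  $\eta-\kappa\le K\log(k+1)/k$. Since $k$ is arbitrary, $\kappa\ge\eta$.
\end{proof}

\subsection{Non-trivial period group} \label{sec:nontrivial}

The next lemma is the only place where non-conformality is used.

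\begin{lemma} \label{lem:axis}
  If $\Gamma(T)\ne\{0\}$ almost surely, then there is a coordinate axis which is almost surely
  contained in $\Gamma(T)$.
\end{lemma}

\begin{proof}
  By \eqref{eq:zoom} and Lemma~\ref{lem:delta}, we have $\Delta_T(B_nu)\le\Delta_{\sigma^nT}(u)$ for
  $n\ge0$, and so
  \begin{equation} \label{eq:equivariance}
    B_n\Gamma(\sigma^nT)\subseteq\Gamma(T).
  \end{equation}
  Let $\varrho(T)<\infty$ be the infimum of the norms of the non-zero elements of $\Gamma(T)$. Then
  $\varrho(T)\le\|B_n\|\varrho(\sigma^nT)$, and the right-hand side tends to zero in probability. Thus
  the closed subgroup $\Gamma(T)$ is almost surely not discrete, and so it contains a line through the
  origin. This settles the case $d=1$.

  Let $d=2$. By \eqref{eq:equivariance} and ergodicity, each axis is contained in $\Gamma(T)$ with
  probability zero or one. Suppose that both probabilities are zero. Since two lines generate $\R^2$,
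  the group $\Gamma(T)$ almost surely contains exactly one line through the origin, and its slope
  $\tau(T)$ is finite and non-zero. Now \eqref{eq:equivariance} gives
  \begin{equation*}
    S_{nL}=\log|B_n^{(1)}/B_n^{(2)}|=\log|\tau(\sigma^nT)|-\log|\tau(T)|.
  \end{equation*}
  By stationarity, $(S_{nL})_n$ is tight. As $(S_n)$ has bounded increments, it is tight as well,
  contrary to non-conformality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kappa}]
  By Lemmas~\ref{lem:trivial} and~\ref{lem:axis}, and the symmetry between the coordinates, we may
  assume that $\Gamma(T)$ almost surely contains the first axis. Fix $p\ge1$, and let $D$ be the
  identity matrix with its first entry replaced by $B_{-p}^{(1)}$. By \eqref{eq:window},
  \begin{equation*}
    H(W_j;\Id\,|\,D)=\log|B_{-p}^{(1)}|-I(V;W_j+G+V),
  \end{equation*}
  where $V$ is a Gaussian vector on the first axis with variance at most $\Lambda^{2p}$. The mutual
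  information is at most the average of $\KL(W_j,v)$ over the law of $V$. Since $\Delta(W_j,v)\to0$ for
  every $v$ on the first axis, \eqref{eq:kl} and dominated convergence give
  \begin{equation} \label{eq:saturation}
    \lim_{j\to\infty}\E H(W_j;\Id\,|\,D)=pL\chi_1.
  \end{equation}

  If $d=1$, then by \eqref{eq:zoom} this says that $F(n+p)-F(n)\to pL\chi_1$ as $n\to\infty$. Hence
  $\kappa=L\chi_1$, and the proposition is proved on the line.

  If $d=2$, then \eqref{eq:saturation} says that $F(n+p)-F(n,n+p)\to pL\chi_1$. Adding
  \eqref{eq:superadditive}, we get
  \begin{equation*}
    p\kappa\ge\liminf_{n\to\infty}\,\bigl(F(n+p)-F(n)\bigr)\ge pL\chi_1+F_2(p)-F(0).
  \end{equation*}
  Dividing by $p$ and letting $p\to\infty$ gives $\kappa\ge L\chi_1+\kappa_2$. The case $d=1$, applied
  to the second coordinate, gives $\kappa_2\ge\min\{\eta,L\chi_2\}$, and the claim follows.
\end{proof}

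\subsection{Dimension of diagonal Markov systems} \label{sec:dimension_markov}

We now pass from rectangles to squares and remove the conditioning.

\begin{theorem} \label{thm:markov}
  A free diagonal Markov system on $\R$ satisfies $\dim(\nu)=\min\{1,h/\chi_1\}$. A free non-conformal
  diagonal Markov system on $\R^2$ with $\chi_1\le\chi_2$ satisfies
  \begin{equation} \label{eq:lyapunov}
    \dim(\nu)\ge
    \begin{cases}
      h/\chi_1, &\text{if } h\le\chi_1,\\
      1+(h-\chi_1)/\chi_2, &\text{if } \chi_1\le h\le\chi_1+\chi_2,\\
      2, &\text{if } h\ge\chi_1+\chi_2.
    \end{cases}
  \end{equation}
\end{theorem}

\begin{proof}
  Fix $L$, and put $r_n=e^{-nL\chi_d}$. Conditioning on $T$ does not increase entropy, so
  \eqref{eq:entropy_dimension} and \eqref{eq:compare} give
  \begin{equation} \label{eq:annealed}
    L\chi_d\dim(\nu)\ge\limsup_{n\to\infty}\frac1n\E H(Z;r_n\Id),
  \end{equation}
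  where $H(Z;r_n\Id)$ is computed conditionally on $T$.

  Let $d=1$. The ergodic theorem gives $\E\bigl|\log|B_n/r_n|\bigr|=o(n)$, so by \eqref{eq:compare} the
  right-hand side of \eqref{eq:annealed} is $\kappa$. Divide by $L$ and let $L\to\infty$.
  Proposition~\ref{prop:kappa} and \eqref{eq:eta} give $\dim(\nu)\ge\min\{1,h/\chi_1\}$. Conversely,
  $\dim(\nu)\le1$, and almost surely the cylinder $[e_0\cdots e_{n-1}]$ has probability $e^{-nh+o(n)}$
  and is mapped into a ball of radius $e^{-n\chi_1+o(n)}$ about $Z$. Hence $\dim(\nu)\le h/\chi_1$.

  Let $d=2$ and $n'=\lfloor n\chi_2/\chi_1\rfloor\ge n$. Both $\log|B_{n'}^{(1)}/r_n|$ and
  $\log|B_n^{(2)}/r_n|$ are $o(n)$ in $L^1$. By \eqref{eq:compare} and \eqref{eq:superadditive},
  \begin{equation*}
    \E H(Z;r_n\Id)=F(n',n)+o(n)\ge F(n)+F_1(n'-n)+o(n).
  \end{equation*}
  Thus $L\chi_2\dim(\nu)\ge\kappa+(\chi_2/\chi_1-1)\kappa_1$. Dividing by $L$ and letting $L\to\infty$
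  as before, we get
  \begin{equation*}
    \chi_2\dim(\nu)\ge\min\{h,\chi_1+\chi_2\}+(\chi_2/\chi_1-1)\min\{h,\chi_1\},
  \end{equation*}
  which is \eqref{eq:lyapunov}.
\end{proof}

\subsection{Dimension of projections} \label{sec:projections}

Let the system be the one given by Proposition~\ref{prop:chain}. Its symbol sequence
$\iii=(i_n)_{n\ge0}$ has law $\mu$, and \eqref{eq:lift} gives
\begin{equation} \label{eq:coding}
  \pi(\iii)=J^{o_0}Z.
\end{equation}
Both values of $o_0$ have positive probability. If $\theta'\le\theta$ are finite measures on $\R^d$,
then $\theta'(B(x,r))/\theta(B(x,r))$ has a positive finite limit as $r\downarrow0$ for
$\theta'$-almost every $x$; see \cite[Theorem~2.12]{Mattila}. So the two measures have the same
pointwise dimensions $\theta'$-almost everywhere. It follows that a non-zero measure dominated by an
exact-dimensional measure is exact-dimensional of the same dimension. It also follows that the
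pointwise dimension of a sum of two non-zero exact-dimensional measures exists almost everywhere, and
that its essential values are the dimensions of the summands.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  By \eqref{eq:coding}, each coordinate of $\pi(\iii)$ equals $Z^{(1)}$ for one value of $o_0$ and
  $Z^{(2)}$ for the other. Its law is thus the sum of two non-zero measures dominated by the laws of
  $Z^{(1)}$ and $Z^{(2)}$. By Theorem~\ref{thm:markov}, they are exact-dimensional of dimensions
  $\min\{1,h/\chi_1\}$ and $\min\{1,h/\chi_2\}$.

  Recall that $h=t_1\chi_1+t_2\chi_2>0$. If $s\ge2$, then $s>2-\chi_1/\chi_2$ and $h>\chi_2$, so both
  dimensions are one. If $s<2$, then $\chi_1<\chi_2$, so the dimensions differ when $h<\chi_2$ and are
  both one otherwise. In this case, $h<\chi_2$ is equivalent to $s<2-\chi_1/\chi_2$. Indeed, both
  inequalities hold for $s\le1$, and $h=\chi_1+(s-1)\chi_2$ for $1<s<2$.
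\end{proof}

\subsection{Dimension of the self-affine set} \label{sec:set}

The planar case of Theorem~\ref{thm:markov} gives the dimension formula.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  By \eqref{eq:coding}, we have $\pi_*\mu\le\nu+J_*\nu$, so $\pi_*\mu$ is exact-dimensional of
  dimension $\dim(\nu)$. Since $h=t_1\chi_1+t_2\chi_2$, the right-hand side of \eqref{eq:lyapunov}
  equals $\min\{2,s\}$. As $\pi_*\mu$ is supported on $X$, we conclude from \eqref{eq:falconer} that
  \begin{equation*}
    \min\{2,s\}\le\dim(\pi_*\mu)\le\dimh(X)\le\min\{2,s\}.\qedhere
  \end{equation*}
\end{proof}

\begin{remark}
  For a graph with one vertex, the first part of Theorem~\ref{thm:markov} is the exact overlaps
  conjecture for self-similar measures on the line \cite{KK,OpenAI}. The second part then shows that
  \cite[Theorem~1.2]{Rapaport26} holds in the plane without homogeneity, since the inequality opposite
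  to \eqref{eq:lyapunov} is the standard bound by the Lyapunov dimension. Removing homogeneity is left
  as an open question in \cite[\S1.3]{Rapaport26}.
\end{remark}

\end{document}
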